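\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\El}{\mathcal L}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Plane waves of a generalized Gross--Pitaevskii equation:\\ the sharp $L^\infty$-threshold and stability under unbounded phases}
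\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gross--Pitaevskii equation with linear gain and cubic loss on $\R^n$, $n\geq1$. Its plane waves are shown to be stable in the modulation space $M_{\infty,1}$, with no derivatives on the data. Together with a blow-up construction, this proves that they are $L^\infty$-stable against small $C_b^s$-perturbations exactly when $s>n$. Stability follows from a criterion for data with an unbounded phase and a slowly varying wavenumber of any bounded size: the modulus of the solution stays close to its equilibrium value if and only if the Hessian of the solution of a viscous Hamilton--Jacobi equation stays small. In that case the latter approximates the phase uniformly for all times. This covers all small wavenumber modulations and rarefaction waves of arbitrary strength.
\end{abstract}

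\section{Introduction}
We consider the generalized Gross--Pitaevskii equation
\begin{equation}\label{GP}
\partial_tu=i\Delta u+\gamma u+\beta|u|^2u,\qquad (x,t)\in\R^n\times[0,\infty),
\end{equation}
where $n\geq1$, $\Re\gamma>0$, $\Re\beta<0$ and $\Im\beta<0$. It is a mean-field model for pumped exciton-polariton condensates, cf.\ \cite{WC}. Gain and loss balance along the plane waves
\[
u_p(x,t)=r_0e^{i\omega_0t+ik_0\cdot x},\qquad r_0^2=-\frac{\Re\gamma}{\Re\beta},\qquad \omega_0+|k_0|^2=\Im\gamma+r_0^2\Im\beta .
\]
Two constants will appear throughout: the phase diffusivity $\nu=\Im\beta/\Re\beta>0$ and the relaxation time $t_*=1/\Re\gamma$.

We are interested in perturbations that do not decay in space. They are measured in the H\"older spaces $C_b^s$ (for integer $s$, the functions with $s$ bounded continuous derivatives), the Besov spaces $B^s_{\infty,q}$, and the modulation spaces $M^m:=M^m_{\infty,1}(\R^n)$ recalled in Appendix~\ref{app:mod}. For $s>n$ one has
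\begin{equation}\label{emb}
C_b^s\hookrightarrow B^n_{\infty,1}\hookrightarrow M^0\hookrightarrow C_b .
\end{equation}

Our starting point is the work of Alexopoulos \cite{Al} on the case $n=1$. He proves that small perturbations from $C_b^{k+1}$ can blow up in $C_b^k$, and that $u_p$ is stable in $M^3$, with the amplitude decaying like $t^{-1}\log t$. In particular, $L^\infty$-stability fails for $C_b^1$-perturbations and holds for $C_b^{s}$-perturbations with $s>4$. Three problems are raised in \cite[Sections 6.1--6.3]{Al}: to close this gap, to decide when solutions with a large phase stay near the circle $|u|=r_0$, and to treat $n\geq2$. We address all three.

The second problem belongs to the theory of modulated wave trains. The Burgers approximation of the wavenumber was justified on long finite time intervals in \cite{DSSS}. For reaction-diffusion systems on the line, global results are known for phases with limits at $\pm\infty$ \cite{SSSU,IS}, for small bounded perturbations \cite{dR}, and for large bounded phases \cite{AdR}. Wavenumber offsets, which make the phase unbounded, are left open in \cite[Remark 1.1]{AdR}. For the real Ginzburg--Landau equation, whose rolls are stationary, the mixing of two wavenumbers was described in \cite{BK,GM}.

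We begin with the obstruction to stability. It is the dispersive focusing studied for Hamiltonian Schr\"odinger equations in \cite{BPSS}. For $n=1$ and $C_b^1$-data, blow-up for \eqref{GP} is due to \cite{Al}.

\begin{theorem}[Dispersive blow-up]\label{thm:blow}
There is a smooth function $\Psi\in L^2\cap C_b^n$, belonging to $B^n_{\infty,q}$ for every $q>1$, with the following property. For all small $\epsilon>0$, the solution of \eqref{GP} with $u(0)=(1+\epsilon\Psi)u_p(0)$ exists in $u_p+C([0,t_*),L^2\cap C_b)$ and satisfies $\|u(t)\|_\infty\to\infty$ as $t\uparrow t_*$.
\end{theorem}

To state the main result we write
\[
u=e^{A+i\theta}u_p,\qquad \cS(t)=\|A(t)\|_{M^m}+\|\nabla^2\theta(t)\|_{M^{m-2}},
\]
with real $A$ and $\theta$. The quantity $\cS$ vanishes exactly on plane waves, whatever their wave vector. The phase is compared with
\begin{equation}\label{def:h}
h(x,t)=(\cH_t\theta_0)(x-2k_0t),\qquad \cH_tf:=-\nu\log\big(e^{\nu t\Delta}e^{-f/\nu}\big),
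\end{equation}
which solves $\partial_th+2k_0\cdot\nabla h+|\nabla h|^2=\nu\Delta h$ with $h(0)=\theta_0$.

\begin{theorem}[Nonlinear stability criterion]\label{thm:main}
Let $n\geq1$, $m\geq0$ and $K>0$. There are $C,\eps_0>0$ such that the following holds. Let $u_0=e^{A_0+i\theta_0}u_p(0)$, where $A_0,\theta_0$ are real and continuous, $\cS(0)<\infty$, and
\[
|\theta_0(x)-\theta_0(y)|\leq K(1+|x-y|),\qquad x,y\in\R^n .
\]
Let $u\in C([0,T_{\max}),M^m)$ be the maximal solution of \eqref{GP} with $u(0)=u_0$, and set
\[
E_0=\cS(0)+\sup_{t\geq t_*}\|\nabla^2h(t)\|_\infty,\qquad E_1=\cS(0)+\sup_{0\leq t<T_{\max}}\big\||u(t)|-r_0\big\|_\infty .
\]
If $\min\{E_0,E_1\}\leq\eps_0$, then $T_{\max}=\infty$ and $C^{-1}E_0\leq E_1\leq CE_0$. Moreover, $u=e^{A+i\theta}u_p$ with continuous $A,\theta$ starting from $A_0,\theta_0$, and for all $t\geq0$
\begin{align}
\|\theta(t)-h(t)\|_\infty&\leq CE_0,\label{main:phase}\\
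\cS(t)&\leq C\Big(\frac{E_0}{1+t}+\sup_{s\geq t_*}\frac{s}{s+t}\|\nabla^2h(s)\|_\infty\Big).\label{main:decay}
\end{align}
\end{theorem}

The number $E_0$ is computed from the data by the explicit formula \eqref{def:h}. Up to constants, its smallness is necessary and sufficient for a solution with small $\cS(0)$ to remain near the circle. The wavenumber $\nabla\theta_0$ need not be small and need not have limits at infinity.

For $n=1$ and $m=3$, the first part of the next corollary gives the stability and decay bounds of \cite[Theorem 1.2]{Al} without the logarithm. The second part shows that the threshold asked for in \cite[Section 6.1]{Al} equals $1$.

\begin{corollary}[The $C_b^n$-threshold]\label{cor:threshold}
\textup{(i)} Let $m\geq0$. If $E=\|u_0-u_p(0)\|_{M^m}$ is small enough, then $u$ is global and
\[
\|u(t)-u_p(t)\|_{M^m}\lesssim E,\qquad \|A(t)\|_{M^m}\lesssim\frac{E}{1+t},\qquad\|\nabla\theta(t)\|_{M^{m-1}}\lesssim\frac{E}{\sqrt{1+t}},\qquad t\geq0 .
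\]
\textup{(ii)} The wave $u_p$ is $L^\infty$-stable against small perturbations from $C_b^s$ if $s>n$, and from $B^s_{\infty,q}$ if $s>n$ or $(s,q)=(n,1)$. In all other cases, arbitrarily small perturbations lead to finite-time blow-up in $L^\infty$.
\end{corollary}
\begin{proof}
The function $A_0+i\theta_0=\log(u_0/u_p(0))$ has $M^m$-norm $O(E)$. Lemma~\ref{lem:HJ}(i) with $f=0$ gives $\|h(t)\|_\infty\lesssim E$ and $\|\nabla^2h(t)\|_\infty\lesssim E/t$. So Theorem~\ref{thm:main} yields $\|\theta(t)\|_\infty\lesssim E$ and $\cS(t)\lesssim E/(1+t)$. Splitting into low and high frequencies, we have
\begin{equation}\label{interp}
\|\theta\|_{M^m}\lesssim\|\theta\|_\infty+\cS,\qquad \|\nabla\theta\|_{M^{m-1}}\lesssim(\|\theta\|_\infty\cS)^{1/2}+\cS,
\end{equation}
and (i) follows. Part (ii) is a consequence of (i) with $m=0$, \eqref{emb} and Theorem~\ref{thm:blow}.
\end{proof}

\begin{corollary}[Large and unbounded phases]\label{cor:large}
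The conclusions of Theorem~\ref{thm:main} hold in the following cases.
\begin{itemize}
\item[\textup{(i)}] $E=\|A_0\|_{M^m}+\|\nabla\theta_0\|_{M^{m-1}}$ is small. Then $E_0\lesssim E$ and $\cS(t)\lesssim E^2+E(1+t)^{-1/2}$. If also $\|\theta_0\|_\infty\leq M$ for some $M$, however large, then $\cS(t)\lesssim_M(1+t)^{-1}$ and $\|\nabla\theta(t)\|_{M^{m-1}}\lesssim_M(1+t)^{-1/2}$.
\item[\textup{(ii)}] $\theta_0$ is convex and $K$-Lipschitz, and $\cS(0)$ is small depending on $K$. Then $E_0\lesssim\cS(0)$ and $\cS(t)\lesssim\min\{\cS(0),(1+t)^{-1}\}$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $f=e^{\Delta}\theta_0$, so that $\|f-\theta_0\|_\infty+\|\nabla^2f\|_\infty\lesssim\cS(0)$, and let $s\geq t_*$. In case (i), $\cS(0)+\|\nabla f\|_\infty\lesssim E$, and Lemma~\ref{lem:HJ}(i),(iii) give $\|\nabla^2h(s)\|_\infty\lesssim E^2+Es^{-1/2}$. For bounded $\theta_0$, Lemma~\ref{lem:HJ}(i) also gives $\|h(s)\|_\infty\leq M$ and $\|\nabla^2h(s)\|_\infty\lesssim_M1/s$. In case (ii), $f$ is convex, and Lemma~\ref{lem:HJ}(i),(ii) give $\|\nabla^2h(s)\|_\infty\lesssim\min\{\cS(0),1/s\}$. Now apply \eqref{main:phase}, \eqref{main:decay} and \eqref{interp}.
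\end{proof}

\begin{remark}\label{rem:sink}\upshape
Slow variation alone does not keep the solution near the circle. Fix $0<k\leq1$ and take $A_0=0$, $\theta_0=-k(R^2+x_1^2)^{1/2}$. Then $|u_0|\equiv r_0$, and $\cS(0)\to0$ as $R\to\infty$. For $x=0$ and large $t$, the probability measure in \eqref{cov} below is concentrated symmetrically at $y_1=\pm2kt+O(\sqrt t)$. Hence $\partial_1^2\cH_t\theta_0(0)\to-k^2/\nu$ and $E_0\geq k^2/\nu$. By Theorem~\ref{thm:main}, $\sup_t\||u(t)|-r_0\|_\infty\gtrsim k^2$ for all large $R$.
\end{remark}

\paragraph*{Notation.}
We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ that does not depend on space, time or the solution. The Fourier multiplier with symbol $\mathfrak a$ is $\mathfrak a(D)$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Matrices carry the operator norm. A function is band-limited if its Fourier transform has compact support. We fix a radial $\zeta\in C_c^\infty(\{|\xi|<2\})$ with $0\leq\zeta\leq1$ and $\zeta=1$ for $|\xi|\leq1$, and set $P_\Lambda=\zeta(D/\Lambda)$. Finally,
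\[
f^{*p}(y)=\sup_{x}(1+|x-y|)^{-p}|f(x)|,\qquad p\geq0,
\]
is Peetre's maximal function. It obeys $f^{*p}(x)\leq(1+|x-y|)^pf^{*p}(y)$, and $|\cK*f|\lesssim f^{*p}$ for Schwartz functions $\cK$.

\subsection{Outline and method of proof}
In Section~\ref{sec:eq} we write $u=e^{i\phi}(1+w)$, in the tradition of the modulation arguments of \cite{DSSS,JZ}. Our phase $\phi$ is band-limited, so all roughness is carried by $w$, which solves an exponentially damped equation. This is why no derivatives are needed on the data. In Section~\ref{sec:lin} we bound $w$ pointwise by local averages of $\nabla^2\phi$. The high frequencies are treated as a damped Schr\"odinger flow plus a smoother term, as in \cite{Al}, but now on a modulated background and in weighted norms.

The phase solves $\partial_t\phi+|\nabla\phi|^2=\nu\Delta\phi+V$ with a small error $V$. In \cite{Al,dR,AdR}, such errors are integrable in time because the wavenumber decays. Here it need not decay, since viscous shocks can persist forever. In Section~\ref{sec:stab} we therefore integrate $V$ against the probability measure $\sigma$ that comes with the Cole--Hopf formula. This is a version of Evans' nonlinear adjoint method \cite{Ev}; see also \cite{CGMT}. The main new estimate is Proposition~\ref{prop:phase}. Its proof shows that the $\sigma$-average of $V$ is quadratic in the increments of $\nabla\phi$, and that the convexity of $|\nabla\phi|^2$ makes these increments square integrable against $\sigma$ over all times.

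Section~\ref{sec:blow} contains the proof of Theorem~\ref{thm:blow}, and Section~\ref{sec:out} lists what remains open.

\section{Modulation equations and the critical mode}\label{sec:eq}

\subsection{Reduction and spectrum}
The substitution $u(x,t)=u_p(x,t)\,\tilde u\big((x-2k_0t)/\sqrt{t_*},\,t/t_*\big)$ turns \eqref{GP}, after dropping the tilde, into
\begin{equation}\label{GPn}
\partial_tu=i\Delta u+\kappa(1-|u|^2)u,\qquad\kappa=1+i\nu .
\end{equation}
It leaves $\partial_th+|\nabla h|^2=\nu\Delta h$ invariant in the moving frame and changes all our norms by bounded factors. From now on we thus assume $u_p\equiv1$, $t_*=1$ and $h(t)=\cH_t\theta_0$.

For $m\geq0$, the space $M^m$ is a Banach algebra on which $e^{it\Delta}$ is a $C_0$-group \cite{BO}. So each $u_0\in M^m$ generates a unique maximal solution $u\in C([0,T_{\max}),M^m)\cap C^1([0,T_{\max}),M^{m-2})$, whose $M^m$-norm blows up if $T_{\max}<\infty$.

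The linearization of \eqref{GPn} about $1$ is $\El w=i\Delta w-\kappa(w+\bar w)$. In terms of $(w_1,w_2)=(\Re w,\Im w)$ its symbol is
\[
L(\xi)=\begin{pmatrix}-2&|\xi|^2\\-|\xi|^2-2\nu&0\end{pmatrix}.
\]
The trace is negative and the determinant is positive for $\xi\neq0$, so both eigenvalues then have negative real part. For small $\xi$ the critical eigenvalue is $\lambda=|\xi|^2\ell$, with left eigenvector $(\ell,1)$, where
\[
\ell(\xi)=-\frac{2\nu+|\xi|^2}{1+\sqrt{1-2\nu|\xi|^2-|\xi|^4}}\leq-\nu .
\]
Hence there are $\xi_*>0$ and a radial function $0\leq\mu\in C_c^\infty(\R^n)$ such that $\ell=-\nu-|\xi|^2\mu$ for $|\xi|\leq\xi_*$. We use this identity to define $\ell$ and $\lambda=|\xi|^2\ell$ on all of $\R^n$. Thus
\begin{equation}\label{symbols}
\ell(D)=-\nu+\mu(D)\Delta,\qquad\lambda(D)=\nu\Delta-\mu(D)\Delta^2,\qquad\lambda(\xi)\leq-\nu|\xi|^2 .
\end{equation}

\subsection{The modulated perturbation}
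Let $0<\delta\leq\frac18\min\{1,\xi_*\}$. This number will be fixed in the proof of Proposition~\ref{prop:phase}, depending only on $n$ and $\nu$. Set
\[
P=P_\delta,\qquad Q=P_{2\delta},\qquad \Pi w=P(w_2+\ell(D)w_1),
\]
so that $PQ=P$ and $\Pi\El=\lambda(D)\Pi$. Given a solution $u$ of \eqref{GPn}, we define $\phi$ and $w$ by
\begin{equation}\label{phi}
\partial_t\phi=\lambda(D)\phi-Q|\nabla\phi|^2+\Pi w,\qquad w=e^{-i\phi}u-1,\qquad\phi(0)=Q\theta_0 .
\end{equation}
Here $\|\nabla\phi(0)\|_\infty\leq C_\delta K$. Equation \eqref{phi} is an ordinary differential equation for $\phi-\phi(0)$ in the Banach space of bounded real functions with Fourier support in $\{|\xi|\leq4\delta\}$, and its right-hand side is Lipschitz on bounded sets. It has a unique maximal $C^1$-solution, which can be continued as long as $u$ exists and $\|\nabla\phi\|_\infty$ is bounded. Since $e^{\pm i\phi}$ has bounded derivatives of all orders, $w$ has the same regularity as $u$. We abbreviate
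\[
v=\nabla\phi,\qquad Z=\Pi w,\qquad\phi^\sharp=(1-Q)\phi,\qquad V=\partial_t\phi+|v|^2-\nu\Delta\phi .
\]

\begin{lemma}\label{lem:eq}
Let $\cK_Q$ be the kernel of $Q$ and $\cR_1(x)=-\int\cK_Q(z)|v(x-z)-v(x)|^2dz$. Then
\begin{equation}\label{V}
V=\Delta Y+W,\qquad Y=-\mu(D)\Delta\phi,\qquad W=Z+(1-Q)|v|^2=Z+2v\cdot\nabla\phi^\sharp+\cR_1 .
\end{equation}
The perturbation satisfies
\begin{equation}\label{w}
\partial_tw+2v\cdot\nabla w=\El w-iZ+f+\cN,
\end{equation}
where $f=-\kappa\Delta\phi-i(V-Z)$ and $\cN=-(\kappa\Delta\phi+iV)w-\kappa(|w|^2+2w_1w+|w|^2w)$. Finally, $U=(Z,\phi^\sharp)$ solves
\begin{equation}\label{U}
\partial_tU+2Q(v\cdot\nabla U)=(\lambda(D)-P)U+Q(\cR_2,-\cR_1),\qquad\cR_2=\Pi\cN-2\big(\Pi(v\cdot\nabla w)-v\cdot\nabla Z\big).
\end{equation}
\end{lemma}
\begin{proof}
Formula \eqref{V} follows from \eqref{symbols}, \eqref{phi} and the expansion of $|v(x-z)|^2$ about $v(x)$. Inserting $u=e^{i\phi}(1+w)$ into \eqref{GPn} gives \eqref{w}. By \eqref{symbols} and $P(1-Q)=0$,
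\[
\Pi f=P\big(-\nu\Delta\phi+\mu(D)\Delta^2\phi-(1-Q)|v|^2-\ell(D)\Delta\phi\big)=0 .
\]
Applying $\Pi=Q\Pi$ to \eqref{w} therefore yields the first component of \eqref{U}. For the second, apply $1-Q$ to \eqref{phi} and use $(1-Q)Z=0$ and $P\phi^\sharp=0$.
\end{proof}

\section{Damping and smoothing estimates}\label{sec:lin}
Put $\eta(t)=\|\nabla v(t)\|_\infty+\|w(t)\|_{M^m}$ and fix $K'\geq1$. Until the end of Section~\ref{sec:phase} we assume that $(\phi,w)$ solves the above equations on $[0,T]$, with
\begin{equation}\label{H}
\|v(t)\|_\infty\leq K',\qquad\eta(t)\leq\eps\leq\eps_1\qquad\text{for }0\leq t\leq T. \tag{H}
\end{equation}
The particular choice of $\phi(0)$ in \eqref{phi} will not be used, only its Fourier support. The small number $\eps_1\in(0,1)$ and all constants may depend on $n,\nu,m,K',\delta$, but not on $\eps$ or $T$. The rate $c>0$ is decreased when necessary.

Let $N=n+3$, $g=(\nabla v)^{*N}$ and $w^*=w^{*N}$. Then $g,w^*\leq\eps$ and $|v(x-z)-v(x)|\leq|z|(1+|z|)^Ng(x)$. The functions $Y$, $\phi^\sharp$ and their derivatives are convolutions of $\Delta\phi$ with Schwartz functions. Hence
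\begin{equation}\label{pointwise}
|Y|+|\phi^\sharp|+|f|\lesssim g,\qquad|Z|+|V|\lesssim g+w^*,\qquad|\cR_1|+|\cR_2|\lesssim g^2+(w^*)^2,
\end{equation}
and in fact $|\cR_1|\lesssim g^2$. For the commutator in $\cR_2$, write $\Pi w=\cK*w$ with a vector-valued Schwartz kernel and integrate by parts:
\[
\Pi(v\cdot\nabla w)(x)-v(x)\cdot\nabla Z(x)=\int\nabla_z\cdot\big[\cK(z)(v(x-z)-v(x))\big]w(x-z)\,dz=O\big(g(x)w^*(x)\big).
\]
Since $V$ and $\nabla v$ are band-limited, they and each of their derivatives are $O(\eps)$. Taking the gradient of \eqref{phi} shows $\|\partial_tv\|_\infty\lesssim\eta\leq\eps$.

\subsection{Bounded frequencies}
\begin{lemma}\label{lem:frozen}
Let $\mathfrak n$ be a real scalar symbol and $\mathfrak m$ a matrix symbol, both smooth with polynomially bounded derivatives. Assume that for every $\xi$ the eigenvalues of $\mathfrak m(\xi)$ have negative real part. Let $U,F$ be bounded and continuous, with
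$\partial_tU+2\mathfrak n(D)(v\cdot\nabla U)=\mathfrak m(D)U+F$.
For $\Lambda\geq1$ and $p\geq0$ there are $C_\Lambda,c_\Lambda>0$ such that
\[
(P_\Lambda U)^{*p}(y,t)\leq C_\Lambda\Big(e^{-c_\Lambda t}U^{*p}(y,0)+\int_0^te^{-c_\Lambda(t-s)}(\eps U^{*p}+F^{*p})(y,s)\,ds\Big).
\]
\end{lemma}
\begin{proof}
Fix $(x,t)$ and let $\bar v=v(x,t)$. On $|\xi|\leq2\Lambda$ the eigenvalues of $\mathfrak m$ lie in a compact subset of the open left half-plane. By the Dunford integral, every $\xi$-derivative of $\zeta(\xi/\Lambda)e^{r(\mathfrak m-2i\mathfrak n\bar v\cdot\xi)}$ is $O(e^{-2c_\Lambda r})$ for $r\geq0$ and some $c_\Lambda>0$, uniformly in $|\bar v|\leq K'$. So the kernel of this multiplier has Schwartz seminorms $O(e^{-2c_\Lambda r})$, also after applying $\nabla$ or $\mathfrak n(D)$. We use Duhamel's formula for this multiplier at the point $(x,t)$. The source is
\[
F-2\mathfrak n(D)\big(\nabla\cdot((v-\bar v)U)-U\Delta\phi\big),
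\]
and $|v(x-z,s)-\bar v|\lesssim\eps(|z|+t-s)$. This bounds $|P_\Lambda U(x,t)|$ by the asserted right-hand side with $y=x$. Multiply by $(1+|x-y|)^{-p}$ and take the supremum over $x$.
\end{proof}

\subsection{High frequencies and slaving}
\begin{proposition}\label{prop:damp}
Under \eqref{H},
\begin{align}
\|w(t)\|_{M^m}&\lesssim e^{-ct}\|w(0)\|_{M^m}+\int_0^te^{-c(t-s)}\|\nabla v(s)\|_\infty\,ds,\label{damp1}\\
w^*(y,t)&\lesssim\eps e^{-ct}+\int_0^te^{-c(t-s)}g(y,s)\,ds.\label{damp2}
\end{align}
\end{proposition}
\begin{proof}
Fix $y$ and $p\in\{0,N\}$. Let $\|\cdot\|$ be the norm $\|\cdot\|_{p,y}$ of Lemma~\ref{lem:weighted}, and put $G(t)=(\nabla v)^{*p}(y,t)$. For $p=0$ these are the $M^m$-norm and $\|\nabla v(t)\|_\infty$. By that lemma and \eqref{pointwise}, $F=f+\cN$ satisfies $\|F\|\lesssim G+\eps\|w\|$.

\medskip\noindent\textbf{Bounded frequencies.}
The symbol of $\El-i\Pi$ is $L(\xi)-\zeta(\xi/\delta)(0,1)^T(\ell,1)$. For $|\xi|\leq2\delta$ its eigenvalues are $\lambda-\zeta(\xi/\delta)<0$ and $-2-\lambda<0$, and for other $\xi$ it equals $L(\xi)$. Lemma~\ref{lem:frozen} with $\mathfrak n=1$ and Lemma~\ref{lem:weighted}(i) give
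\begin{equation}\label{low}
\|P_\Lambda w(t)\|\leq C_\Lambda\Big(e^{-c_\Lambda t}\|w(0)\|+\int_0^te^{-c_\Lambda(t-s)}(\eps\|w\|+G)\,ds\Big).
\end{equation}

\noindent\textbf{Removing the conjugate term.}
Let $\mathcal T=\partial_t+2v\cdot\nabla-i\Delta+\kappa$, $J=(1-\Delta)^{-1}$ and $\alpha=\kappa/(2i)$. Equation \eqref{w} and its conjugate read
\[
\mathcal Tw=-\kappa\bar w-iZ+F,\qquad\mathcal T\bar w=-2i\Delta\bar w+(\kappa-\bar\kappa)\bar w-\bar\kappa w+iZ+\bar F .
\]
Since $-J\Delta=1-J$, the term $-\kappa\bar w$ cancels for $\tilde w=w+\alpha J\bar w$:
\[
\mathcal T\tilde w=-iZ+F+\alpha J\big((\kappa-\bar\kappa-2i)\bar w-\bar\kappa w+iZ+\bar F\big)+2\alpha[v\cdot\nabla,J]\bar w .
\]
We have $\|Z\|\lesssim\|Jw\|$, and $[v\cdot\nabla,J]=-J(\Delta v\cdot\nabla+2\nabla v:\nabla^2)J$ has operator norm $O(\eps)$. Therefore $\|\mathcal T\tilde w\|\lesssim\|Jw\|+\eps\|w\|+G$.

\medskip\noindent\textbf{Removing the transport term.}
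A direct computation gives
\[
(\partial_t-i\Delta+\kappa)(e^{i\phi}\tilde w)=e^{i\phi}\big(\mathcal T\tilde w+(\kappa\Delta\phi+iV)\tilde w\big).
\]
By Lemma~\ref{lem:weighted}, multiplication by $e^{\pm i\phi}$ is bounded and $e^{t(i\Delta-\kappa)}$ has norm $O(e^{-t/2})$. Hence
\begin{equation}\label{high}
\|w(t)\|\leq C\Big(\|Jw(t)\|+e^{-t/2}\|w(0)\|+\int_0^te^{-(t-s)/2}(\|Jw\|+\eps\|w\|+G)\,ds\Big).
\end{equation}
Moreover $\|Jw\|\leq C\Lambda^{-2}\|w\|+C\|P_\Lambda w\|$. The constants $C$ do not depend on $\Lambda$.

\medskip\noindent\textbf{Conclusion.}
Let $c=\min\{\frac14,\frac12c_\Lambda\}$, let $b>\|w(0)\|$, and set $\Phi(t)=be^{-ct}+\int_0^te^{-c(t-s)}G\,ds$ and $B=\sup_{[0,T]}\|w\|/\Phi<\infty$. As $\Phi(s)\leq e^{c(t-s)}\Phi(t)$ for $s\leq t$, estimates \eqref{low} and \eqref{high} give
\[
B\leq C_\Lambda'+(C\Lambda^{-2}+C_\Lambda'\eps)B .
\]
Taking first $\Lambda$ large and then $\eps_1$ small, we get $B\lesssim1$. Let $b\downarrow\|w(0)\|$. The case $p=0$ is \eqref{damp1}, and the case $p=N$ implies \eqref{damp2}.
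\end{proof}

The next estimate says that $W$ is quadratic after an initial layer.

\begin{proposition}\label{prop:W}
Under \eqref{H},
\begin{equation}\label{W}
|W(y,t)|\lesssim\eps e^{-ct}+g(y,t)^2+\int_0^te^{-c(t-s)}g(y,s)^2ds .
\end{equation}
In particular, $\|W(t)\|_\infty\lesssim\eps e^{-ct}+\eps^2$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:frozen} to \eqref{U} with $\mathfrak m=\lambda-\zeta(\cdot/\delta)<0$, $\Lambda=1$ and $p=2N$. We have $P_1U=U$ and $|U(0)|\lesssim\eps$. By \eqref{pointwise} the source obeys $F^{*2N}\lesssim g^2+(w^*)^2$. Gronwall's lemma absorbs the term $\eps U^{*2N}$. By \eqref{damp2} and the Cauchy--Schwarz inequality, $(w^*)^2\lesssim\eps^2e^{-ct}+\int_0^te^{-c(t-s)}g^2ds$. So, with a smaller $c$,
\[
U^{*2N}(y,t)\lesssim\eps e^{-ct}+\int_0^te^{-c(t-s)}g(y,s)^2ds .
\]
Finally, $|W|\lesssim U^{*2N}+g^2$ by \eqref{V}, because $\phi^\sharp$ is band-limited.
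\end{proof}

\subsection{Smoothing of the phase}
\begin{proposition}\label{prop:smooth}
Let $\varrho(t)=\eps^{1/2}+(1+t)^{-1/2}$. Under \eqref{H}, $\|\nabla^2v(t)\|_\infty+\|\partial_t\nabla v(t)\|_\infty\lesssim\eps\varrho(t)$.
\end{proposition}
\begin{proof}
Let $\cK_r$ be the kernel of $e^{r\lambda(D)}P_1$. By \eqref{symbols}, its symbol, as a function of $\sqrt{1+r}\,\xi$, is bounded in the Schwartz class uniformly in $r\geq0$. Thus $\int|z|^k|\nabla^j\cK_r|\,dz\lesssim(1+r)^{(k-j)/2}$.

Fix $(x,t)$ and solve $X'(s)=2v(X(s),s)$ with $X(t)=x$. Since $\partial_t\phi+|v|^2=\lambda(D)\phi+W$, the function $\tilde\phi(z,s)=\phi(X(s)+z,s)$ satisfies
\[
\partial_s\tilde\phi=\lambda(D)\tilde\phi+W(X(s)+\cdot,s)-|\nabla\tilde\phi-\nabla\tilde\phi(0,s)|^2+|\nabla\tilde\phi(0,s)|^2 .
\]
The third term on the right is at most $\eps^2|z|^2$ in modulus, and the fourth is independent of $z$. Duhamel's formula on $[t-\tau,t]$, differentiated three times at $z=0$, gives
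\[
|\nabla^3\phi(x,t)|\lesssim\frac{\eps}{\sqrt{1+\tau}}+\int_{t-\tau}^t\Big(\frac{\eps e^{-cs}+\eps^2}{(1+t-s)^{3/2}}+\frac{\eps^2}{(1+t-s)^{1/2}}\Big)ds .
\]
With $\tau=\min\{t,1/\eps\}$ this is $O(\eps\varrho(t))$. The bound on the time derivative follows from $\partial_t\nabla v=\lambda(D)\nabla v-\nabla^2|v|^2+\nabla^2W$, as all terms are band-limited.
\end{proof}

\section{Proof of the nonlinear stability criterion}\label{sec:stab}

\subsection{Uniform approximation of the phase}\label{sec:phase}
Fix $x\in\R^n$ and $0<t\leq T$. For $0\leq s<t$, define the probability density
\[
\sigma(y,s)=\frac{\Gamma(y,s)e^{-\phi(y,s)/\nu}}{\Upsilon(s)},\qquad\Gamma(y,s)=\frac{e^{-|x-y|^2/(4\nu(t-s))}}{(4\pi\nu(t-s))^{n/2}},\qquad\Upsilon(s)=\int\Gamma e^{-\phi/\nu}dy,
\]
and write $\E[F]=\int F(y,s)\sigma(y,s)\,dy$, which is a function of $s$. Let $\cP=\partial_s+2v\cdot\nabla-\nu\Delta$. The definition of $V$ gives
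\[
(\partial_s-\nu\Delta)(Fe^{-\phi/\nu})=(\cP F-\nu^{-1}VF)e^{-\phi/\nu},
\]
while $(\partial_s+\nu\Delta)\Gamma=0$. The choice $F=1$ shows $-\nu(\log\Upsilon)'=\E[V]$. Since $-\nu\log\Upsilon$ equals $\cH_t\phi(0)(x)$ at $s=0$ and tends to $\phi(x,t)$ as $s\uparrow t$, we obtain
\begin{equation}\label{rep}
\phi(x,t)-\big(\cH_t\phi(0)\big)(x)=\int_0^t\E[V]\,ds .
\end{equation}
For general $F$ such that $F,\partial_sF,\nabla F,\nabla^2F$ are bounded and continuous, we get
\begin{equation}\label{dE}
\frac{d}{ds}\E[F]=\E[\cP F]-\nu^{-1}\big(\E[VF]-\E[V]\,\E[F]\big).
\end{equation}
In this subsection $C_0$ denotes constants that depend only on $n$ and $\nu$, and so not on $\delta$.

\begin{lemma}\label{lem:ibp}
Let $r=(t-s)^{-1}$ and $F\in C_b^2$. Then
\[
|\E[\partial_iF]|\leq C_0(\eps+r)^{1/2}\|F\|_\infty,\qquad|\E[\partial_i\partial_jF]|\leq C_0\big(\E[|\nabla v|^2]^{1/2}+r\big)\E[|F|^2]^{1/2}.
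\]
\end{lemma}
\begin{proof}
Let $b=\nabla\log\sigma$, so that $\nabla b=-\nu^{-1}(\nabla v+\frac r2I)$. Integration by parts gives $\E[|b|^2]=-\E[\nabla\cdot b]$ and
\[
\E[|b|^4]=-\E[\nabla\cdot(|b|^2b)]\leq C_0\E[|\nabla b|^2]^{1/2}\E[|b|^4]^{1/2},
\]
whence $\E[|b|^4]\leq C_0\E[|\nabla b|^2]$. It remains to apply the Cauchy--Schwarz inequality to $\E[\partial_iF]=-\E[Fb_i]$ and $\E[\partial_i\partial_jF]=\E[F(\partial_ib_j+b_ib_j)]$.
\end{proof}

\begin{proposition}\label{prop:phase}
If $\delta$ is small enough, depending only on $n$ and $\nu$, then \eqref{H} implies
\[
\|\phi(t)-\cH_t\phi(0)\|_\infty\lesssim\eps,\qquad0\leq t\leq T .
\]
\end{proposition}
\begin{proof}
We estimate the integral in \eqref{rep}. Let $t'=\max\{0,t-1/\eps\}$.

\medskip\noindent\textbf{The interval $[t',t]$.}
By Lemma~\ref{lem:ibp} and Propositions~\ref{prop:W} and~\ref{prop:smooth},
\[
|\E[V]|\lesssim(\eps+r)^{1/2}\|\nabla Y\|_\infty+\|W\|_\infty\lesssim\eps\big(\eps^{1/2}+(t-s)^{-1/2}\big)\big(\eps^{1/2}+s^{-1/2}\big)+\eps e^{-cs}.
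\]
Since $t-t'\leq1/\eps$ and $\int_0^t(s(t-s))^{-1/2}ds=\pi$, the integral over $[t',t]$ is $O(\eps)$. From now on let $t'>0$ and $0\leq s\leq t'$. Note that $\int_0^{t'}r^2ds\leq\eps$.

\medskip\noindent\textbf{The dissipation.}
Let $\omega(z)$ be the multiple of $\langle\delta z\rangle^{-2N}$ with integral one, and put
\[
\cD(y,s)=\int\omega(z)|v(y-z,s)-v(y,s)|^2dz .
\]
Let $\mathfrak a\in\{1,\mu\}$ and $j\in\{1,2,3\}$. Then $\mathfrak a(D)\nabla^jv=\mathfrak a(D)\nabla^jP_{5\delta}v$ is the convolution of $v$ with $\delta^{j+n}\cK(\delta\,\cdot)$, where $\cK$ has mean zero and Schwartz seminorms bounded independently of $\delta$. Subtracting the constant $v(y)$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{bern}
|\mathfrak a(D)\nabla^jv(y')|\leq C_0\delta^j(1+\delta|y'-y|)^N\cD(y)^{1/2},\qquad y,y'\in\R^n .
\end{equation}
In particular, $|\nabla v|+|Y|\leq C_0\delta\cD^{1/2}$ and $|\nabla Y|\leq C_0\delta^2\cD^{1/2}$. We set $d=\E[\cD]^{1/2}$ and $I=\int_0^{t'}d^2ds<\infty$.

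\medskip\noindent\textbf{The memory term.}
With $c$ from \eqref{W} and $\omega_R=R^{-n}\omega(\cdot/R)$, $R\geq1$, let
\[
\cG(y,s)=\int_0^se^{-c(s-s')}(\omega_R*|\nabla v|^2)(y,s')\,ds' .
\]
We have $|\nabla\omega_R|+|\Delta\omega_R|\leq C_0R^{-1}\omega_R$. So we can fix $R$ such that $|2v\cdot\nabla\cG-\nu\Delta\cG|\leq\frac c2\cG$. With constants that now depend on $R$,
\begin{equation}\label{compare}
g^2\lesssim\omega_R*|\nabla v|^2\lesssim\cD .
\end{equation}
Indeed, let $\cK$ be the kernel of $P_1$. The first inequality follows from $|\nabla v|^2\lesssim|\cK|*|\nabla v|^2$. The second follows from $|\nabla v|^2\lesssim|\nabla\cK|*|v-v(y)|^2$ and $\omega_R*|\nabla\cK|\lesssim\omega$.

Thus $\cP\cG\leq-\frac c2\cG+C\cD$. Since $\cG\geq0$ and $|V|\lesssim\eps$, identity \eqref{dE} gives $\frac d{ds}\E[\cG]\leq-\frac c4\E[\cG]+Cd^2$ for small $\eps_1$. As $\cG(0)=0$, we conclude that $\int_0^{t'}\E[\cG]\,ds\lesssim I$. Hence
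\begin{equation}\label{Sigma}
\Sigma:=d^2+r^2+\E[\cG]+\eps e^{-cs}\qquad\text{satisfies}\qquad\int_0^{t'}\Sigma\,ds\lesssim I+\eps .
\end{equation}
By \eqref{W} and \eqref{compare}, $|W|\lesssim\eps e^{-cs}+\cD+\cG$. Together with Lemma~\ref{lem:ibp} this gives
\begin{equation}\label{EV}
|\E[V]|\leq|\E[\Delta Y]|+\E[|W|]\lesssim\Sigma .
\end{equation}
So it suffices to prove $I\lesssim\eps$. For this we need a second bound on $W$. Inserting $g(y')^2\leq\eps(1+|y'-y|)^Ng(y)$ into \eqref{W} and using the Cauchy--Schwarz inequality in time, we get
\begin{equation}\label{W2}
|W(y',s)|\lesssim\eps(1+|y'-y|)^N\big(e^{-cs}+\cD(y,s)^{1/2}+\cG(y,s)^{1/2}\big).
\end{equation}

\noindent\textbf{A Lyapunov function.}
Let $\Xi=\omega*\phi-\phi$. Since $\omega$ is even, Taylor's formula, Jensen's inequality and \eqref{bern} give, in this order,
\[
|\Xi|\lesssim\eps,\qquad|\nabla\Xi|\leq\cD^{1/2},\qquad|\Delta\Xi|\leq C_0\delta\cD^{1/2}.
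\]
The definition of $V$ yields the exact identity
\[
\cP\big(\phi(\cdot-z)-\phi\big)=-|v(\cdot-z)-v|^2+V(\cdot-z)-V .
\]
We integrate it against $\omega$ and use Taylor's formula once more:
\[
\cP\Xi=-\cD+\sum_{i,j}\partial_i\partial_jF_{ij},\qquad F_{ij}(y)=\int\omega(z)z_iz_j\int_0^1(1-\tau)V(y-\tau z)\,d\tau\,dz .
\]
Split $V=\Delta Y+W$. Estimate $\Delta Y$ by \eqref{bern} with $j=3$, and $W$ by \eqref{W2}. The $z$-integrals converge because $N>n+2$, and we obtain
\[
|F_{ij}|\leq C_0\delta\cD^{1/2}+C\eps\big(e^{-cs}+\cD^{1/2}+\cG^{1/2}\big).
\]
By Lemma~\ref{lem:ibp}, $|\E[\partial_i\partial_jF_{ij}]|\leq C_0(\delta d+r)\E[F_{ij}^2]^{1/2}$. Young's inequality now gives
\[
\E[\cP\Xi]\leq-(1-C_0\delta^2)d^2+C\big(r^2+\eps e^{-cs}+\eps\Sigma\big).
\]
For the other terms in \eqref{dE} we write
\[
V\Xi=\Delta(Y\Xi)-2\nabla Y\cdot\nabla\Xi-Y\Delta\Xi+W\Xi .
\]
The first and last terms have expectation $O(\eps\Sigma)$, by $|\Xi|\lesssim\eps$ and the argument for \eqref{EV}. The middle terms are bounded by $C_0\delta^2\cD$. Also $|\E[V]\E[\Xi]|\lesssim\eps\Sigma$. Altogether,
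\[
\frac d{ds}\E[\Xi]\leq-(1-C_0\delta^2)d^2+C\big(r^2+\eps e^{-cs}+\eps\Sigma\big).
\]
We fix $\delta$ such that $C_0\delta^2\leq\frac12$ and integrate over $[0,t']$. By $|\Xi|\lesssim\eps$ and \eqref{Sigma}, $\frac12I\leq C\eps+C\eps I$. Hence $I\lesssim\eps$ for small $\eps_1$, and the proof is complete.
\end{proof}

The following bounds will improve \eqref{H}.

\begin{lemma}\label{lem:close}
Under \eqref{H} we have $\eta(t)\leq Ce^{Ct}\eta(0)$ and $\|v(t)\|_\infty\leq\|v(0)\|_\infty+C\eps$. For $t\geq2$, moreover,
\begin{align}
\eta(t)&\lesssim\sup_{t/2\leq s\leq t}\|\nabla^2\cH_s\phi(0)\|_\infty+\eps\varrho(t)^{2/3},\label{close0}\\
\eta(t)&\lesssim\eta(0)+\sup_{0\leq s\leq t}\big\||u(s)|-1\big\|_\infty+\eps\varrho(t)^{2/3}.\label{close1}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from $\|\partial_t\nabla v\|_\infty\lesssim\|\partial_tv\|_\infty\lesssim\eta$, estimate \eqref{damp1} and Gronwall's lemma. For a unit vector $e$, Proposition~\ref{prop:phase} and Lemma~\ref{lem:HJ}(iii) give $|\phi(x+e,t)-\phi(x,t)|\leq\|v(0)\|_\infty+C\eps$. This difference equals $e\cdot v(x,t)+O(\eps)$, which proves the second bound.

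By \eqref{damp1}, $\eta(t)\lesssim\eps e^{-ct/2}+\sup_{t/2\leq s\leq t}\|\nabla v(s)\|_\infty$. It therefore suffices to bound $\nabla v(s)$ for $s\geq1$. Let $\mathcal M=e^{R^2\Delta}$ with $R=\varrho(s)^{-1/3}\geq\frac12$. Propositions~\ref{prop:smooth} and~\ref{prop:phase} give
\begin{equation}\label{moll}
\big\|\nabla v(s)-\mathcal M\nabla^2\cH_s\phi(0)\big\|_\infty\lesssim R\|\nabla^2v(s)\|_\infty+R^{-2}\|\phi(s)-\cH_s\phi(0)\|_\infty\lesssim\eps\varrho(s)^{2/3}.
\end{equation}
This proves \eqref{close0}.

For \eqref{close1}, Lemma~\ref{lem:HJ}(ii) and \eqref{moll} show that the eigenvalues of the symmetric matrix $\nabla v(s)$ are at most $\eta(0)+C\eps\varrho(s)^{2/3}$. So we only need to bound its trace. The real part of \eqref{w} is
\[
\Delta\phi=-\partial_tw_1-2\nabla\cdot(vw_1)-2w_1-\Delta w_2+2w_1\Delta\phi+\Re\cN .
\]
Apply $\mathcal M$ and integrate over $[s-1,s]$. The right-hand side becomes $O(\sup_{[s-1,s]}\|w_1\|_\infty+\eps R^{-2}+\eps^2)$. By Proposition~\ref{prop:smooth}, the left-hand side becomes $\Delta\phi(s)+O(R\eps\varrho(s))$. Since $w_1=|u|-1+O(\eps^2)$, estimate \eqref{close1} follows.
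\end{proof}

\subsection{Closing the argument}
We now prove Theorem~\ref{thm:main}. The symbol $(1-\zeta(\xi/2\delta))|\xi|^{-2}$ has order $-2$, so $\|(1-Q)\theta_0\|_{M^m}\lesssim\cS(0)$. Hence $u_0=e^{iQ\theta_0}e^{A_0+i(1-Q)\theta_0}$ lies in $M^m$. Let $E=\min\{E_0,E_1\}\leq\eps_0$. If $E=0$, then $u$ is a plane wave and there is nothing to prove. Otherwise, define $\phi$ and $w$ by \eqref{phi}, and let $K'=C_\delta K+1$. Since $w(0)=e^{A_0+i(1-Q)\theta_0}-1$, we have
\[
\eta(0)+\|\phi(0)-\theta_0\|_\infty\lesssim\cS(0)\leq E,\qquad\|v(0)\|_\infty\leq K'-1 .
\]

\noindent\textbf{Global existence.}
By Lemma~\ref{lem:HJ}(i), $\|\nabla^2\cH_s\phi(0)\|_\infty\lesssim E_0$ for $s\geq1$. So, as long as \eqref{H} holds, Lemma~\ref{lem:close} gives
\[
\eta(t)\leq C_1e^{C_1t}E\quad(t\geq0),\qquad\eta(t)\leq C_1E+C_1\eps\varrho(t)^{2/3}\quad(t\geq2).
\]
Here we use \eqref{close0} if $E=E_0$ and \eqref{close1} if $E=E_1$. We take $C_1$ at least as large as the implicit constant in \eqref{close0}. Choose $T_1\geq2$ and decrease $\eps_1$ so that $C_1\varrho(t)^{2/3}\leq\frac14$ for $t\geq T_1$. Put $\eps=4C_1e^{C_1T_1}E$, and take $\eps_0$ so small that $\eps\leq\eps_1$ and the term $C\eps$ in the bound for $v$ is at most $\frac12$.

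Then \eqref{H} on $[0,T]$ implies $\eta\leq\eps/2$ and $\|v\|_\infty\leq K'-\frac12$ on $[0,T]$. It also bounds $u=e^{i\phi}(1+w)$ in $M^m$. By continuity and the continuation criteria of Section~\ref{sec:eq}, the solution is global and \eqref{H} holds for every $T$.

\medskip\noindent\textbf{Approximation of the phase and comparison of $E_0$ and $E_1$.}
Set $A+i\theta=i\phi+\log(1+w)$, where the logarithm is defined by its power series in $M^m$. This function starts from $A_0+i\theta_0$, and $\cS(t)\lesssim\eta(t)\lesssim E$. Also $E_1\lesssim E$, because $||u|-1|\leq|w|$. Proposition~\ref{prop:phase} and Lemma~\ref{lem:HJ}(i) give
\begin{equation}\label{final}
\|\phi(t)-h(t)\|_\infty+\|\theta(t)-h(t)\|_\infty\lesssim E,\qquad t\geq0,
\end{equation}
which contains \eqref{main:phase}. For $t\geq1$ we have $\|\nabla^2\cH_1\phi(t-1)\|_\infty\leq2\eps$ by Lemma~\ref{lem:HJ}(ii). Since $h(t)=\cH_1h(t-1)$, Lemma~\ref{lem:HJ}(i) and \eqref{final} yield $\|\nabla^2h(t)\|_\infty\lesssim E$. So $E_0\lesssim E$ as well, and $E_0$ and $E_1$ are comparable.

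\medskip\noindent\textbf{Decay.}
Let $\mathfrak r(t)$ be the expression in parentheses in \eqref{main:decay}, and let $\bar\eta(t)=\sup_{s\geq t}\eta(s)$. Fix $t_0\geq T_1$ with $\bar\eta(t_0)>0$. The shifted solution $(\phi,w)(t_0+\cdot)$ satisfies \eqref{H} with $\eps=\bar\eta(t_0)$. By \eqref{final} and Lemma~\ref{lem:HJ}(i),
\[
\|\nabla^2\cH_s\phi(t_0)\|_\infty\lesssim\|\nabla^2h(t_0+s)\|_\infty+E_0/s\lesssim\mathfrak r(t_0),\qquad s\geq t_0/2 .
\]
Applying \eqref{close0} to the shifted solution at all times $t\geq t_0$ gives $\bar\eta(2t_0)\leq C\mathfrak r(t_0)+\frac14\bar\eta(t_0)$. This is trivially true if $\bar\eta(t_0)=0$. Since $\mathfrak r(t_0)\leq2\mathfrak r(2t_0)$, we obtain
\[
\frac{\bar\eta(2t_0)}{\mathfrak r(2t_0)}\leq2C+\frac12\frac{\bar\eta(t_0)}{\mathfrak r(t_0)},\qquad t_0\geq T_1 .
\]
On $[0,2T_1]$ we have $\bar\eta\lesssim E_0\lesssim\mathfrak r$. By induction over dyadic intervals, $\bar\eta\lesssim\mathfrak r$ for all times. This proves \eqref{main:decay} and Theorem~\ref{thm:main}.\qed

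\section{Construction of the blow-up solutions}\label{sec:blow}
Let $\mathcal Vf(x,\cdot)$ be the Fourier transform of $fe^{-|\cdot-x|^2}$. We use the modulation spaces $M_{p,1}$ and the Wiener amalgam spaces $\cW_p=W(\mathcal FL^1,L^p)$, with norms
\[
\|f\|_{M_{p,1}}=\int\|\mathcal Vf(\cdot,\xi)\|_{L^p}\,d\xi,\qquad\|f\|_{\cW_p}=\Big\|\int|\mathcal Vf(\cdot,\xi)|\,d\xi\Big\|_{L^p}.
\]
The following facts are standard \cite{Fe,Gr}. The norm of $M_{2,1}$ is equivalent to $\sum_j\|\Box_jf\|_{L^2}$, with $\Box_j$ as in Appendix~\ref{app:mod}, so $e^{it\Delta}$ is a $C_0$-group on $M_{2,1}$. Moreover,
\begin{equation}\label{amalgam}
\cW_1=M_{1,1}\hookrightarrow M_{2,1}\hookrightarrow\cW_2\hookrightarrow L^2\cap C_b,\qquad\|f_1f_2\|_{\cW_1}\lesssim\|f_1\|_{\cW_2}\|f_2\|_{\cW_2}.
\end{equation}

\subsection{The focusing profile}
For $0<a\leq1$, $|\tau|\leq1$ and $z=a+i\tau$, let
\[
G_{a,\tau}=e^{i\tau\Delta}e^{-|x|^2/(4a)}=\Big(\frac az\Big)^{n/2}e^{-|x|^2/(4z)},\qquad\Psi_\tau=\int_0^1G_{a,\tau}\,\frac{da}{a\log(e/a)} .
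\]
The integral converges in $L^2$, and $\Psi_\tau=e^{i\tau\Delta}\Psi_0$.

\begin{lemma}\label{lem:profile}
\begin{itemize}
\item[\textup{(i)}] $\Psi:=\Psi_{-1}$ is smooth and lies in $C_b^n$ and in $B^n_{\infty,q}$ for all $q>1$.
\item[\textup{(ii)}] $|\widehat{\Psi_0}(\xi)|\lesssim\langle\xi\rangle^{-n}$, and $\Psi_\tau(0)=\log\log(e/|\tau|)+O(1)$ for $\tau\neq0$.
\item[\textup{(iii)}] For $\tau\neq0$, the map $\tau\mapsto\Psi_\tau\in\cW_2$ is continuous and $\|\Psi_\tau\|_{\cW_2}\lesssim\log(e/|\tau|)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $|\nabla^kG_{a,-1}|\lesssim a^{n/2}\langle x\rangle^ke^{-a|x|^2/8}$, and so $|\nabla^k\Psi|\lesssim\langle x\rangle^{k-n}$. Using $k=0$ and $k=n+1$, the $l$-th Littlewood--Paley piece of $\Psi$, multiplied by $2^{ln}$, is bounded by a multiple of
\[
\int_0^1\min\big\{(4^la)^{n/2},(4^la)^{-1/2}\big\}\frac{da}{a\log(e/a)}\lesssim\frac1{1+l}.
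\]

(ii) The first claim follows from $\widehat{G_{a,0}}=(4\pi a)^{n/2}e^{-a|\xi|^2}$. For the second, $(a/z)^{n/2}$ is $O((a/|\tau|)^{n/2})$ for $a\leq|\tau|$, and it is $1+O(|\tau|/a)$ for $a\geq|\tau|$.

(iii) If $F(y)=e^{-B|y|^2+b\cdot y}$ with $\Re B>0$ and $b\in\mathbb C^n$, then $\|\hat F\|_{L^1}=(2\pi)^n(|B|/\Re B)^{n/2}\|F\|_\infty$. Apply this to $e^{-|y|^2/(4z)-|y-x|^2}$. Here $B=1+1/(4z)$, so $|B|\lesssim1/|z|$ and $\Re B=1+\rho$ with $\rho=a/(4|z|^2)$. The supremum in $y$ is $e^{-\rho|x|^2/(1+\rho)}$. Taking the $L^2$-norm in $x$ gives
\[
\|G_{a,\tau}\|_{\cW_2}\lesssim\Big(\frac{a}{|z|^2(1+\rho)}\Big)^{n/2}\Big(\frac{1+\rho}{\rho}\Big)^{n/4}\lesssim\Big(\frac\rho{1+\rho}\Big)^{n/4}\leq\min\Big\{1,\frac a{\tau^2}\Big\}^{n/4}.
\]
Integration in $a$ proves the bound, and dominated convergence proves continuity.
\end{proof}

\subsection{The nonlinear remainder}
\begin{proof}[Proof of Theorem~\ref{thm:blow}]
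The function $w=u-1$ has to solve $\partial_tw=\El w+\cN_0(w)$, where $\cN_0(w)=-\kappa(|w|^2+2w_1w+|w|^2w)$. With $J$ and $\alpha$ as in the proof of Proposition~\ref{prop:damp}, we look for it in the form
\[
w=w_D-\alpha J\bar w_D+w_R,\qquad w_D(t)=\epsilon e^{-\kappa t}\Psi_{t-1}.
\]
Since $\partial_tw_D=(i\Delta-\kappa)w_D$, the problem with $w(0)=\epsilon\Psi$ becomes
\[
\partial_tw_R=\El w_R+\kappa\bar\alpha Jw_D+\alpha(\kappa-\bar\kappa-2i)J\bar w_D+\cN_0(w),\qquad w_R(0)=\alpha J\bar w_D(0).
\]
The operator $\El$ is a bounded perturbation of $i\Delta$, so it generates a $C_0$-semigroup on $M_{2,1}$. By Lemma~\ref{lem:profile}(ii), $Jw_D$ has norm $O(\epsilon)$ in $C([0,1],M_{2,1})$.

Let $w_R$ range over the ball of radius $C_2\epsilon\leq1$ in this space. By \eqref{amalgam} and Lemma~\ref{lem:profile}(iii), $\|w(t)\|_{\cW_2}\lesssim_{C_2}\epsilon\log\frac e{1-t}$. Hence
\[
\|\cN_0(w(t))\|_{M_{2,1}}\lesssim_{C_2}\epsilon^2\log^3\frac e{1-t},
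\]
and the Lipschitz constant of $w_R(t)\mapsto\cN_0(w(t))$ in $M_{2,1}$ is $\lesssim_{C_2}\epsilon\log^2\frac e{1-t}$. Both bounds are integrable on $[0,1]$. For large $C_2$ and then small $\epsilon$, the Duhamel map is therefore a contraction of the ball.

The resulting $w$ is a mild solution in $C([0,1),L^2\cap C_b)$. It is unique in this class by Gronwall's lemma in $L^2$. The difference $w-w_D$ is bounded on $\R^n\times[0,1)$, so Lemma~\ref{lem:profile}(ii) gives $|u(0,t)|\geq\epsilon e^{-1}\log\log\frac e{1-t}-C$. Undoing the reduction of Section~\ref{sec:eq} finishes the proof.
\end{proof}

\section{Discussion and open problems}\label{sec:out}
The constant $\eps_0$ in Theorem~\ref{thm:main} depends on the bound $K$ for the wavenumber, and we do not treat unbounded wavenumbers. When $\cS(0)$ is small but $h$ develops a strong shock, the theorem shows that the solution leaves a fixed neighbourhood of the circle $|u|=r_0$. It does not describe the dynamics afterwards.

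Our proof uses the Galilean invariance of \eqref{GP}, which makes the phase diffusivity independent of the wavenumber. It thus does not settle the question of wavenumber offsets for general reaction-diffusion systems \cite{AdR}, nor the Lugiato--Lefever problem raised in \cite[Section 6.4]{Al}.

\appendix
\section{Auxiliary results}

\subsection{Weighted modulation norms}\label{app:mod}
Let $\varphi\in C_c^\infty((-1,1)^n)$ be real and even, with $\sum_{j\in\mathbb Z^n}\varphi(\cdot-j)=1$, and let $\Box_j=\varphi(D-j)$. For $m\in\R$ the space $M^m$ is normed by $\sum_j\langle j\rangle^m\|\Box_jf\|_\infty$. Symbols of order $k$ map $M^m$ to $M^{m-k}$, and functions with bounded derivatives of all orders are pointwise multipliers of $M^m$. The middle embedding in \eqref{emb} holds because the annulus $|\xi|\sim2^l$ meets $O(2^{ln})$ unit cubes.

For $m,p\geq0$ and $y\in\R^n$ we set
\[
\|f\|_{p,y}=\sum_j\|\varpi_j\Box_jf\|_\infty,\qquad\varpi_j(x)=\langle j\rangle^m\Big(1+\frac{|x-y|}{\langle j\rangle}\Big)^{-p}.
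\]
The width of the weight matches the group velocity at frequency $j$.

\begin{lemma}\label{lem:weighted}
Let $\|\cdot\|=\|\cdot\|_{p,y}$. There is an integer $N_0=N_0(n,m,p)$ such that, uniformly in $y$:
\begin{itemize}
\item[\textup{(i)}] $f^{*p}(y)\leq\|f\|=\|\bar f\|\leq\|f\|_{M^m}$, and $\|f\|\lesssim_\Lambda f^{*p}(y)$ if $\hat f$ is supported in $\{|\xi|\leq\Lambda\}$;
\item[\textup{(ii)}] $\|\mathfrak a(D)f\|\lesssim\|\mathfrak a\|_{C_b^{N_0}}\|f\|$ and $\|e^{it\Delta}f\|\lesssim(1+|t|)^{N_0}\|f\|$;
\item[\textup{(iii)}] $\|f_1f_2\|\lesssim\|f_1\|\|f_2\|_{M^0}+\|f_1\|_{M^0}\|f_2\|$ and $\|f_1f_2\|\lesssim\|f_1\|\|f_2\|_{C_b^{N_0}}$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\varpi_j(x)\leq(1+|z|/\langle j\rangle)^p\varpi_j(x-z)$. Therefore
\[
\|\varpi_j(\cK*f)\|_\infty\leq\|\varpi_jf\|_\infty\int|\cK(z)|(1+|z|/\langle j\rangle)^p\,dz .
\]
Together with $f=\sum_j\Box_jf$ this gives (i). Let $\tilde\varphi\in C_c^\infty$ equal $1$ near the support of $\varphi$. Then $\mathfrak a(D)$ acts on $\Box_jf$ by convolution with $\mathcal F^{-1}(\mathfrak a\tilde\varphi(\cdot-j))$, which gives the first bound in (ii). For $\mathfrak a=e^{-it|\xi|^2}$, the modulus of this kernel is that of $\mathcal F^{-1}(e^{-it|\xi|^2}\tilde\varphi)$ translated by $2tj$. The translation costs at most the factor $(1+2|t|)^p$, and the second bound follows.

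For (iii), note that $\Box_j(\Box_lf_1\,\Box_{l'}f_2)=0$ unless $|j-l-l'|\lesssim1$. The weight $\varpi_j$ increases with $\langle j\rangle$, while $\langle j\rangle^{-m-p}\varpi_j$ decreases. For the relevant indices we thus have both $\varpi_j\lesssim\varpi_l+\varpi_{l'}$ and $\varpi_j\lesssim\langle l'\rangle^{m+p}\varpi_l$. Summation proves the two estimates, using $\|\Box_{l'}f_2\|_\infty\lesssim\langle l'\rangle^{-N_0}\|f_2\|_{C_b^{N_0}}$ for the second.
\end{proof}

\subsection{The viscous Hamilton--Jacobi semigroup}
\begin{lemma}\label{lem:HJ}
Let $f,\tilde f$ be real and continuous with at most linear growth, and let $t>0$.
\begin{itemize}
\item[\textup{(i)}] If $\|f-\tilde f\|_\infty\leq d$, then $\|\cH_tf-\cH_t\tilde f\|_\infty\leq d$ and
\[
\|\nabla^2\cH_t\tilde f\|_\infty\leq e^{2d/\nu}\|\nabla^2\cH_tf\|_\infty+\frac{e^{2d/\nu}-1}{2t}.
\]
\item[\textup{(ii)}] Let $f\in C^2$ and $-a_-I\leq\nabla^2f\leq a_+I$ with $a_\pm\geq0$. Then $\nabla^2\cH_tf\leq\min\{a_+,\frac1{2t}\}I$. If $2a_-t<1$, then $\nabla^2\cH_tf\geq-\frac{a_-}{1-2a_-t}I$.
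\item[\textup{(iii)}] If $f$ is $a$-Lipschitz, then so is $\cH_tf$, and $\|\nabla^2\cH_tf\|_\infty\lesssim a^2+at^{-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $\cH_t$ preserves order and commutes with translations and with adding constants. This gives the first claims in (i) and (iii). Differentiating \eqref{def:h} twice yields
\begin{equation}\label{cov}
\nabla^2\cH_tf(x)=\frac I{2t}-\frac{\operatorname{Cov}}{4\nu t^2},
\end{equation}
where $\operatorname{Cov}$ is the covariance matrix of the probability density proportional to $e^{-S}$, with $S(y)=f(y)/\nu+|x-y|^2/(4\nu t)$.

In (i), the ratio of the two densities lies between $e^{-2d/\nu}$ and $e^{2d/\nu}$. A variance is a minimal mean square deviation, so the two covariance matrices are comparable, as quadratic forms, with the same factors. Inserting this into \eqref{cov} proves (i).

For (ii) we use two classical inequalities. If $\nabla^2S\leq bI$, then $\operatorname{Cov}\geq b^{-1}I$ (Cram\'er--Rao). If $\nabla^2S\geq bI>0$, then $\operatorname{Cov}\leq b^{-1}I$ (Brascamp--Lieb \cite{BL}). We apply them with $\nu b=\frac1{2t}\pm a_\pm$.

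For (iii), first let $a^2t\leq1$. In the variable $z=(y-x)/\sqrt t$, the density is proportional to $e^{-|z|^2/(4\nu)}e^{O(a\sqrt t|z|)}$. So $\operatorname{Cov}=2\nu t(I+O(a\sqrt t))$, and \eqref{cov} gives the bound $O(at^{-1/2})$. For $a^2t>1$, write $\cH_t=\cH_{a^{-2}}\cH_{t-a^{-2}}$.
\end{proof}

\end{document}
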